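\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}[1]{\mathcal{I}_{#1}}
\newcommand{\K}[1]{\overline{\mathcal{K}_{#1}}}
\newcommand{\M}[1]{\mathcal{M}_{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gm}{\mathsf{m}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}

\title{Explicit noncommutative extensions of the projective rank and the Lov\'asz number}
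\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point of the asymptotic spectrum of noncommutative graphs is an additive, multiplicative and monotone parameter of quantum channels, and it bounds their zero-error capacities. Its value on the noiseless channel of dimension $d$ is $d^\alpha$ for some exponent $\alpha\ge1$. Vrana proved nonconstructively that the projective rank, the Lov\'asz number and the complex fractional Haemers bound extend to such points with every exponent, and asked for explicit extensions, in particular with exponent $1$. We construct extensions of the projective rank with every exponent in $[1,2]$, and of the Lov\'asz number with every exponent in $[1,\infty)$. The first family rests on an output rank that is tested against two reference systems at once and, unlike the minimum output rank, is almost multiplicative. The Haemers bound remains open.
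\end{abstract}

\section{Introduction}

The Shannon capacity of a graph is the smallest value taken on it by a point of the asymptotic spectrum of graphs \cite{zuiddam}. For quantum channels, confusability graphs are replaced by noncommutative graphs \cite{dsw}. These form a preordered semiring as well \cite{lizuiddam}, and each of its spectral points $f$ bounds the transmission of classical and quantum information. If $n$ uses of a channel with confusability graph $S$ carry one of $m$ messages and a $k$-dimensional quantum system without error, then
\begin{equation}\label{eq:converse}
m\,k^\alpha\le f(S)^n,
\end{equation}
where $\alpha$ is the \emph{exponent} of $f$. Exponent $1$ gives equal weight to bits and qubits, while large exponents single out the quantum capacity.

Few such bounds can be written down. The quantum Lov\'asz number $\tilde\vartheta$ of Duan, Severini and Winter \cite{dsw} is a spectral point with exponent $2$, and it also bounds the entanglement-assisted capacity. There are noncommutative versions of the orthogonal rank \cite{stahlke,lpt} and of the Haemers bound \cite{griblingli}, and further versions of the Lov\'asz number \cite{btw}, but those papers do not show them to be spectral points. The R\'enyi points of Mghirbi and Douglas \cite{md} are defined for classical graphs only.

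Vrana \cite{vrana} showed that many more points exist. The projective rank $\overline{\xi_f}$, the Lov\'asz number $\vartheta$ and the fractional Haemers bound over $\C$ each extend to noncommutative graphs with every exponent in $[1,\infty)$. The proof uses an abstract extension theorem and gives no formula. The paper closes with the problem of finding explicit extensions with exponent $1$, or families that cover all exponents. For the projective rank we know of no earlier explicit extension with any exponent.

\paragraph{Results.}
We solve this problem for the projective rank in its first form, and for the Lov\'asz number in its stronger second form.
\begin{itemize}
\item For every $\alpha\in[1,2]$ we construct a spectral point $\hat\xi_\alpha$ with exponent $\alpha$ that extends $\overline{\xi_f}$ (Theorem~\ref{thm:rank}).
\item For every $\alpha\in[1,\infty)$ we construct a spectral point $\hat\vartheta_\alpha$ with exponent $\alpha$ that extends $\vartheta$ (Theorem~\ref{thm:theta}).
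\item A spectral point is not determined by its exponent and its values on graphs. Moreover, $\hat\xi_1$ equals the zero-error capacity on a family where $\tilde\vartheta$ is at least its square (Proposition~\ref{prop:example}).
\end{itemize}
Each point is the regularization of a one-shot quantity, whose $n$th term has relative error $O(n^{-1/2})$. We do not solve the problem for the Haemers bound, or for the projective rank with $\alpha>2$.

The main difficulty is multiplicativity of the projective rank. The natural extension divides the output dimension of a channel by its minimum output rank, but this rank is not multiplicative \cite{chlmw}. Allowing inputs entangled with one reference system raises the exponent to $2$. We use two references that share the input. They cannot both be maximally entangled with it, so the exponent can be brought back to $1$. On a product of channels, the two references are treated in opposite orders, and the intermediate ranks cancel up to a small loss (Proposition~\ref{prop:sub}).

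Several ingredients have precedents. Chain rules with two auxiliary systems occur in additivity proofs for entropic quantities \cite{ssw,cls}. Proposition~\ref{prop:super} adapts the span argument for the projective rank of graphs \cite{cmrssw}. Lemma~\ref{lem:scaling} is a constant-factor form of operator scaling \cite{gurvits,fsg}. In Section~\ref{sec:theta} we combine the semidefinite program of \cite{dsw} with the partial transpose bound on output norms \cite{montanaro}, entropies of noncommutative convex corners \cite{btw}, the polar condition of \cite{fff}, and the squashed entanglement of a channel \cite{cw,tgw}.

\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} fixes notation and gives a criterion for a regularization to be a spectral point. Sections~\ref{sec:rank} and~\ref{sec:theta} treat the projective rank and the Lov\'asz number, and are independent of each other. Section~\ref{sec:example} contains the example, and Section~\ref{sec:comments} discusses what is left open.

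\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are finite dimensional and logarithms have base $2$. Subscripts on a positive operator denote marginals, and identity maps on spectator systems are omitted. We write $H$ for von Neumann entropy and $I(\cdot:\cdot\,|\,\cdot)$ for conditional mutual information. Besides strong subadditivity, we use its equivalent form $H(A|R_1)+H(A|R_2)\ge0$ (weak monotonicity) and the bounds $-\log\|\rho\|\le H(\rho)\le\log\rk\rho$.

\subsection{Noncommutative graphs and spectral points.}

A \emph{noncommutative graph} on $A$ is a subspace $S\subseteq\B(A)$ with $I\in S=S^*$. We put $|S|=\dim A$. We write $T\le S$ if there is a channel $\Phi$ whose Kraus operators satisfy $E_i^*SE_j\subseteq T$ for all $i,j$. Such a channel is a \emph{cohomomorphism}. A \emph{spectral point} is a monotone function with nonnegative values that is additive under $\oplus$, multiplicative under $\otimes$, and equal to $1$ on $\C$. All our functions are set to $0$ on the zero space, which we ignore from now on.

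For vertices of a graph $G$, let $x\simeq y$ mean that they are equal or adjacent. The graph is identified with $S_G=\operatorname{span}\{\ket x\bra y:x\simeq y\}$, and strong products become tensor products. The diagonal matrices on $\C^d$ form $\K d$, and the scalar matrices form $\I d$. These describe the noiseless classical and quantum channels. A spectral point $f$ has exponent $\alpha$ if $f(\I d)=d^\alpha$ for all $d$. The hypothesis of \eqref{eq:converse} means $\K m\otimes\I k\le S^{\otimes n}$. The classical zero-error capacity $\Theta(S)$ is the supremum of $m^{1/n}$ subject to $\K m\le S^{\otimes n}$.

The projective rank $\overline{\xi_f}(G)$ is the infimum of $a/b$ over families of rank-$b$ projections $P_x$ on $\C^a$ with $P_xP_y=0$ for $x\not\simeq y$ \cite{mr}. The Lov\'asz number \cite{lovasz} can be written as
\begin{equation}\label{eq:lovasz}
\vartheta(G)=\min\Big\{\max_xM_{xx}:M\ge J,\ M_{xy}=0\text{ for }x\not\simeq y\Big\},
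\end{equation}
where $J$ is the all-ones matrix. Both parameters are multiplicative, and both equal $d$ on the edgeless graph with $d$ vertices \cite{zuiddam}.

\subsection{Compatible maps.}

A completely positive map $N:\B(A)\to\B(B)$ is \emph{compatible} with $S$ if its Kraus operators satisfy $N_e^*N_{e'}\in S$ for all $e,e'$. It is \emph{faithful} if it sends no nonzero positive operator to $0$. The identity map is compatible with every $S$.

\begin{lemma}\label{lem:compatible}\leavevmode
\begin{enumerate}
\item If $N$ is compatible with $S$ and $\Phi$ is a cohomomorphism from $T$ to $S$, then $N\circ\Phi$ is compatible with $T$.
\item Tensor products of compatible maps are compatible with the tensor product. If $N^k$ is compatible with $S_k$, then $\sigma\mapsto\bigoplus_kN^k(\sigma_{kk})$ is compatible with $\bigoplus_kS_k$, where $\sigma_{kk}$ are the diagonal blocks.
\item Let $S$ act on $A$, let $N$ be compatible with $S\otimes T$, and let $\omega\ge0$ act on $A\otimes R$. Then the map $\sigma\mapsto N(\omega\otimes\sigma)$, with output $B\otimes R$, is compatible with $T$.
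\item A nonzero map compatible with $\I d$ has the form $\sigma\mapsto V(\sigma\otimes\tau)V^*$, with $V$ an isometry and $\tau>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements follow by multiplying Kraus operators. For (iii), write $\omega=\sum_k\proj{\psi_k}$. The Kraus operators are $N_e(\ket{\psi_k}\otimes I)$. If $N_e^*N_{e'}=\sum_is_i\otimes t_i$ with $t_i\in T$, their products are $\sum_i\bra{\psi_k}s_i\otimes I\ket{\psi_l}\,t_i\in T$. For (iv), write $N_e^*N_{e'}=c_{ee'}I$ and diagonalize the matrix $c$. The Kraus operators become multiples of isometries with orthogonal ranges.
\end{proof}

If $\gamma\ge0$ acts on $A\otimes X\otimes Y$ and $\gamma'=(g\otimes h)\gamma(g\otimes h)^*$ for operators $g$ on $X$ and $h$ on $Y$, then $\gamma'_{AX}\le\|h\|^2g\gamma_{AX}g^*$. Hence, for every completely positive map $N$ on $\B(A)$,
\begin{equation}\label{eq:filter}
\rk N(\gamma'_{AX})\le\rk N(\gamma_{AX}).
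\end{equation}

\subsection{Regularization.}

\begin{lemma}\label{lem:regularize}
Let $g$ be a monotone function on noncommutative graphs, with values in $[1,\infty)$ and $g(\K m)=m$. Suppose that, for some constant $C$,
\begin{align}
\big|\log g(S\otimes T)-\log g(S)-\log g(T)\big|&\le C\sqrt{1+\log(|S||T|)},\label{eq:almost}\\
g(S_1\oplus\dots\oplus S_m)&\le m^2\max_kg(S_k).\label{eq:sums}
\end{align}
Then $\hat g(S)=\lim_ng(S^{\otimes n})^{1/n}$ exists and is a spectral point, and
\begin{equation}\label{eq:rate}
\Big|\log\hat g(S)-\frac1n\log g(S^{\otimes n})\Big|\le3C\sqrt{\frac{1+\log|S|}{n}}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:almost}, the terms of the sequence $2^{-k}\log g(S^{\otimes2^k})$ with indices $k-1$ and $k$ differ by at most $2^{-k/2}C\sqrt{1+\log|S|}$. Define $\log\hat g(S)$ as its limit. Summing the differences gives \eqref{eq:rate} for $n=1$. The function $\hat g$ is monotone, and it is multiplicative by \eqref{eq:almost}. Applying the case $n=1$ to $S^{\otimes n}$ gives \eqref{eq:rate} in general. Also $\hat g(\K m)=m$.

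Let $s=\hat g(S)$ and $t=\hat g(T)$. We have $(S\oplus T)^{\otimes n}\cong\bigoplus_{k=0}^nX_k$, where $X_k$ is the direct sum of $\binom nk$ copies of $S^{\otimes k}\otimes T^{\otimes(n-k)}$. Thus $\hat g(X_k)=\binom nks^kt^{n-k}$. Monotonicity gives $\hat g(S\oplus T)^n\ge(s+t)^n/(n+1)$. In the other direction, \eqref{eq:sums} and \eqref{eq:rate} give
\[
g\big((S\oplus T)^{\otimes n}\big)\le(n+1)^2\,2^{O(\sqrt n)}(s+t)^n.
\]
Taking $n$th roots proves additivity.
\end{proof}

\section{Extensions of the projective rank}\label{sec:rank}

Fix $\alpha\in[1,2]$. Put $\beta_1=\alpha/2$ and $\beta_2=1-\alpha/2$, and write $\gm(x_1,x_2)=x_1^{\beta_1}x_2^{\beta_2}$ for the weighted geometric mean.

\begin{definition}\label{def:rep}
A \emph{test} on $A$ is a state $\omega$ on $A\otimes R_1\otimes R_2$, where the references $R_1,R_2$ have arbitrary finite dimensions. Its \emph{size} is
\[
r(\omega)=\gm\big(\|\omega_{R_1}\|^{-1},\|\omega_{R_2}\|^{-1}\big).
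\]
A \emph{representation} of $S\subseteq\B(A)$ is a pair $N=(N_1,N_2)$ of faithful maps $N_j:\B(A)\to\B(B_j)$ that are compatible with $S$. We put
\[
a(N)=\gm(\dim B_1,\dim B_2),\qquad
b(N)=\inf_\omega\frac{\gm\big(\rk N_1(\omega_{AR_1}),\rk N_2(\omega_{AR_2})\big)}{r(\omega)}.
\]
The \emph{value} of $N$ is $a(N)/b(N)$, and $\xi_\alpha(S)$ is the infimum of the values of all representations of $S$.
\end{definition}

By faithfulness, the marginal of $N_j(\omega_{AR_j})$ on $R_j$ has the same range as $\omega_{R_j}$. Therefore $\|\omega_{R_j}\|^{-1}\le\dim B_j\cdot\rk N_j(\omega_{AR_j})$, and $b(N)>0$. Trivial references show that every value is at least $1$.

\begin{theorem}\label{thm:rank}
For every $\alpha\in[1,2]$, the limit $\hat\xi_\alpha(S)=\lim_n\xi_\alpha(S^{\otimes n})^{1/n}$ is a spectral point. It has exponent $\alpha$, and $\hat\xi_\alpha(S_G)=\overline{\xi_f}(G)$ for every graph $G$.
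\end{theorem}

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
The function $\xi_\alpha$ is monotone and satisfies \eqref{eq:sums}. Moreover, $\xi_\alpha(S_G)=\overline{\xi_f}(G)$ and $\xi_\alpha(\I d)=d^\alpha$.
\end{lemma}
\begin{proof}
\emph{Monotonicity.} Compose both maps of a representation with a cohomomorphism $\Phi$. Since $\Phi$ preserves the trace, it sends tests to tests of the same size. So the value does not increase.

\emph{Direct sums.} Let $N^k$ represent $S_k$. Tensoring the output of one map with an identity matrix multiplies its dimension and all its output ranks by the same number. We may therefore assume that the two output dimensions do not depend on $k$. The direct sum $N$ of Lemma~\ref{lem:compatible}(ii) then has $a(N)=m\,a(N^k)$. A test $\omega$ has a diagonal block of trace at least $1/m$. After normalization, this block is a test of size at least $r(\omega)/m$, and its output ranks are at most those of $\omega$. Hence $b(N)\ge\min_kb(N^k)/m$, which gives \eqref{eq:sums}.

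\emph{Graphs.} Given rank-$b$ projections $P_x$ on $\C^a$ as in the definition of $\overline{\xi_f}(G)$, let both maps be $\sigma\mapsto\sum_x\bra x\sigma\ket xP_x$. This map is compatible with $S_G$. Its output on $\omega_{AR}$ is $\sum_xP_x\otimes\omega_x$, where $\sum_x\omega_x=\omega_R$. Choose a basis $(e_i)$ of $\ran\omega_R$ with each $e_i$ in some $\ran\omega_{x_i}$. The subspaces $\ran P_{x_i}\otimes e_i$ are independent and lie in the range of the output. So the output rank is at least $b\rk\omega_R\ge b/\|\omega_R\|$, and the value is at most $a/b$.

Conversely, let $N$ represent $S_G$. For each $j$, the operators $N_j(\proj x)$ and $N_j(\proj y)$ have orthogonal ranges when $x\not\simeq y$. Put $\kappa_j(x)=\rk N_j(\proj x)/\dim B_j$. The test $\proj x$ shows that $\gm(\kappa_1(x),\kappa_2(x))\ge b(N)/a(N)$. For rational $t\in[0,1]$, a direct sum of copies of the two families of ranges has relative dimensions $t\kappa_1(x)+(1-t)\kappa_2(x)$. Shrink these subspaces to a common dimension and let $t\to\beta_1$. The arithmetic--geometric mean inequality gives $\overline{\xi_f}(G)\le a(N)/b(N)$.

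\emph{Noiseless quantum channels.} For two identity maps, the logarithm of the quotient defining $b(N)$ is at least
\[
\beta_1H(A|R_1)+\beta_2H(A|R_2)\ge(\beta_1-\beta_2)H(A|R_1)\ge-(\alpha-1)\log d,
\]
by weak monotonicity. So their value is at most $d^\alpha$. Conversely, let $N$ represent $\I d$, and let $k_j$ be the rank of the operator $\tau$ that Lemma~\ref{lem:compatible}(iv) gives for $N_j$. Then $a(N)\ge d\,\gm(k_1,k_2)$. A maximally entangled state on $AR_1$, with $R_2$ trivial, gives $b(N)\le\gm(k_1,dk_2)/d^{\beta_1}$. The value is thus at least $d^\alpha$.
\end{proof}

\subsection{Tensor products}

\begin{proposition}\label{prop:super}
$\xi_\alpha(S\otimes T)\ge\xi_\alpha(S)\,\xi_\alpha(T)$.
\end{proposition}
\begin{proof}
Let $S$ and $T$ act on $A$ and $A'$, and let $N$ represent $S\otimes T$. By Lemma~\ref{lem:compatible}(iii), the maps $\bar N_j(\sigma)=N_j(\sigma\otimes I_{A'})$ represent $S$, and $a(\bar N)=a(N)$.

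Fix a test $\omega$ on $A$. The maps $N_j^\omega(\sigma)=N_j(\omega_{AR_j}\otimes\sigma)$ represent $T$. We restrict the output space of $N_j^\omega$ to the range of $N_j^\omega(I)=\bar N_j(\omega_{AR_j})$. A test $\omega'$ on $A'$ has the same outputs under $N^\omega$ as the test $\omega\otimes\omega'$ has under $N$. Sizes are multiplicative, so $b(N^\omega)\ge b(N)r(\omega)$. It follows that
\[
\gm\big(\rk\bar N_1(\omega_{AR_1}),\rk\bar N_2(\omega_{AR_2})\big)=a(N^\omega)\ge\xi_\alpha(T)\,b(N)\,r(\omega).
\]
Thus $b(\bar N)\ge\xi_\alpha(T)b(N)$, and the value of $\bar N$ is at most that of $N$ divided by $\xi_\alpha(T)$.
\end{proof}

For the reverse inequality we will make the output of one factor part of a reference for the other. That output is known to have large rank, whereas a test needs marginals of small norm. The next two lemmas pass from the first property to the second. For $\gamma\ge0$ on $X\otimes Y$ and a subspace $Y_0\subseteq Y$ with projection $\Pi_{Y_0}$, write
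\[
\nu(Y_0)=\rk\tr_Y\big[\gamma(I\otimes\Pi_{Y_0})\big].
\]

\begin{lemma}\label{lem:scaling}
For every $\gamma\ge0$ on $X\otimes Y$ and $s>0$ there are positive operators $g,h$ and a subspace $Y_0$ such that $\gamma'=(g\otimes h)^{1/2}\gamma(g\otimes h)^{1/2}$ satisfies
\[
\gamma'_X\le I,\qquad\gamma'_Y\le sI,\qquad\nu(Y_0)+s\codim Y_0\le4\tr\gamma'.
\]
\end{lemma}
\begin{proof}
For $\epsilon>0$, consider the equations
\[
g=\big(\epsilon I+\tr_Y[\gamma(I\otimes h)]\big)^{-1},\qquad
h=s\big(\epsilon I+\tr_X[\gamma(g\otimes I)]\big)^{-1}.
\]
By Brouwer's theorem they have a solution in the compact convex set $0\le g\le I/\epsilon$, $0\le h\le sI/\epsilon$. For this solution $\gamma'_X=I-\epsilon g$ and $\gamma'_Y=sI-\epsilon h$.

Let $P$ be the spectral projection on which $\epsilon g\ge1/2$, and let $Q$ be the one on which $\epsilon h\ge s/2$. Taking traces of the two marginals gives
\begin{equation}\label{eq:coranks}
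\rk(I-P)\le2\tr\gamma',\qquad s\rk(I-Q)\le2\tr\gamma'.
\end{equation}
Since $P\le2\epsilon g$ and $Q\le2\epsilon h/s$, we also have
\[
\tr\gamma(P\otimes Q)\le\frac{4\epsilon^2}s\tr\gamma'\le\frac{4\epsilon^2}s\dim X.
\]
Choose a sequence $\epsilon\to0$ along which $P$ and $Q$ have constant ranks and converge to $P_0$ and $Q_0$. Then $\tr\gamma(P_0\otimes Q_0)=0$, so $Y_0=\ran Q_0$ has $\nu(Y_0)\le\rk(I-P_0)$. By \eqref{eq:coranks}, the operators $g,h$ of any member of the sequence have the required properties.
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $N$ be a representation on $A$, let $\gamma\ge0$ act on $A\otimes X\otimes Y$, and let $u,k>0$. Suppose that every subspace $Y_0\subseteq Y$ satisfies $\nu(Y_0)\ge u$ or $\codim Y_0\ge k$, where $\nu$ is computed from $\gamma_{XY}$. Then
\begin{align*}
\gm\big(\rk N_1(\gamma_{AX}),\rk N_2(\gamma_{AY})\big)&\ge\tfrac14\,b(N)\,\gm(u,k),\\
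\gm\big(\rk N_1(\gamma_{AY}),\rk N_2(\gamma_{AX})\big)&\ge\tfrac14\,b(N)\,\gm(k,u).
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:scaling} to $\gamma_{XY}$ with $s=u/k$, and form $\gamma'$ from $\gamma$ with the resulting $g,h$. The hypothesis gives $\tr\gamma'\ge u/4$. So the state $\gamma'/\tr\gamma'$ has marginals of norm at most $4/u$ on $X$ and $4/k$ on $Y$. Use it as a test, with the references in either order, and apply \eqref{eq:filter}.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $N$ and $N'$ represent $S$ and $T$, and let $L$ be the logarithm of the product of their values. Then $N\otimes N'=(N_1\otimes N_1',N_2\otimes N_2')$ satisfies
\[
b(N\otimes N')\ge2^{-9-\sqrt{8L}}\,b(N)\,b(N').
\]
\end{proposition}
\begin{proof}
Write $a,b,a',b'$ for $a(N),b(N),a(N'),b(N')$. Fix a test $\omega$ on $A\otimes A'$ and put
\[
r_j=\|\omega_{R_j}\|^{-1},\qquad n_j=\rk(N_j\otimes N_j')(\omega_{AA'R_j}),\qquad r=\gm(r_1,r_2),\qquad n=\gm(n_1,n_2).
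\]
We need a lower bound on $n/r$, so we may assume that $n\le bb'r$.

\emph{Step 1: restricting the references.} For projections $P$ on $R_1$ and $Q$ on $R_2$, let $\omega^{P,Q}=(P\otimes Q)\omega(P\otimes Q)$ and
\[
\mu(P,Q)=\tr\omega^{P,Q},\qquad u(P,Q)=\rk N_1'(\omega^{P,Q}_{A'R_1}),\qquad v(P,Q)=\rk N_2(\omega^{P,Q}_{AR_2}).
\]
All three are nondecreasing in $P$ and $Q$. If $\mu>0$, then $u,v\ge1$ by faithfulness.

Fix $c>2$, and choose $(P,Q)$ minimizing $\gm(u,v)/\mu^c$ among the pairs with $\mu>0$. A minimizer exists because this function is lower semicontinuous and tends to infinity as $\mu\to0$. From now on $\mu,u,v$ denote the values at this pair. Define
\begin{align*}
u_*&=\min\{u(P,Q_0):Q_0\le Q,\ \mu(P,Q_0)\ge\mu/2\},\\
v_*&=\min\{v(P_0,Q):P_0\le P,\ \mu(P_0,Q)\ge\mu/2\}.
\end{align*}
Minimality of $(P,Q)$ and $v(P,Q_0)\le v$ give $u_*^{\beta_1}\ge2^{-c}u^{\beta_1}$. Likewise $v_*^{\beta_2}\ge2^{-c}v^{\beta_2}$. Hence
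\begin{equation}\label{eq:uniform}
\gm(u_*,v_*)\ge4^{-c}\,\gm(u,v).
\end{equation}

\emph{Step 2: the two factors.} Regard $\gamma=N_1'(\omega^{P,Q})$ as an operator on $A\otimes X\otimes Y$, with $X=B_1'\otimes R_1$ and $Y=\ran Q$. A subspace $Y_0\subseteq Y$ with projection $Q_0$ has $\nu(Y_0)=u(P,Q_0)$. If this is less than $u_*$, then
\[
\mu/2<\mu(P,Q-Q_0)\le\tr\omega_{R_2}(Q-Q_0)\le\frac{\codim Y_0}{r_2}.
\]
So Lemma~\ref{lem:onestep} applies to $N$, with parameters $u_*$ and $\mu r_2/2$. We have $\rk N_1(\gamma_{AX})\le n_1$. Since $\gamma_{AY}$ is bounded by a multiple of $\omega^{P,Q}_{AR_2}$, we also have $\rk N_2(\gamma_{AY})\le v$. Therefore
\[
\gm(n_1,v)\ge\tfrac14\,b\,\gm(u_*,\mu r_2/2).
\]
Next take $\gamma=N_2(\omega^{P,Q})$, with input $A'$, $X=B_2\otimes R_2$ and $Y=\ran P$. The second inequality of Lemma~\ref{lem:onestep}, applied to $N'$, gives in the same way
\[
\gm(u,n_2)\ge\tfrac14\,b'\,\gm(\mu r_1/2,v_*).
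\]
Multiplying the two estimates and using \eqref{eq:uniform}, we obtain
\begin{equation}\label{eq:telescoped}
n\ge2^{-5-2c}\,\mu\,bb'r.
\end{equation}

\emph{Step 3: a lower bound on $\mu$.} Any nonzero $\gamma\ge0$ on $A\otimes X$ satisfies
\[
b\,(\rk\gamma_X)^{\beta_1}\le\gm(\rk N_1(\gamma),\dim B_2),\qquad
b\,(\rk\gamma_X)^{\beta_2}\le\gm(\dim B_1,\rk N_2(\gamma)).
\]
To see this, use the test $\gamma_X^{-1/2}\gamma\gamma_X^{-1/2}/\rk\gamma_X$, with the inverse taken on the range and the other reference trivial. Put $u_0=u(I,I)$ and $\tilde u=\rk N_2'(\omega_{A'R_2})$. Apply the first inequality to $N_1'(\omega_{AA'R_1})$ and the second to $N_2'(\omega_{AA'R_2})$. Their product is
\[
b^2\,\gm(u_0,\tilde u)\le na.
\]
On the other hand, $\omega^{P,Q}_{A'R_1R_2}/\mu$ is a test on $A'$ of size at least $\mu r$. Its output ranks under $N'$ are $u$ and at most $\tilde u$, so $\gm(u,\tilde u)\ge b'\mu r$. Dividing, and using $n\le bb'r$, gives
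\[
(u_0/u)^{\beta_1}\le\frac{na}{b^2b'\mu r}\le\frac a{b\mu}.
\]
Exchanging the two factors and the two references gives $(v_0/v)^{\beta_2}\le a'/(b'\mu)$, where $v_0=v(I,I)$. Comparing $(P,Q)$ with the pair $(I,I)$ now yields
\[
\mu^{-c}\le\frac{\gm(u_0,v_0)}{\gm(u,v)}\le2^L\mu^{-2}.
\]
Thus $\mu\ge2^{-L/(c-2)}$. Insert this in \eqref{eq:telescoped}. The infimum of $5+2c+L/(c-2)$ over $c>2$ is $9+\sqrt{8L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Since $S\le\I{|S|}$, Lemma~\ref{lem:basic} gives $1\le\xi_\alpha(S)\le|S|^2$. Propositions~\ref{prop:super} and~\ref{prop:sub} therefore imply
\[
0\le\log\xi_\alpha(S\otimes T)-\log\xi_\alpha(S)-\log\xi_\alpha(T)\le9+4\sqrt{\log(|S||T|)}.
\]
Together with Lemma~\ref{lem:basic}, this verifies the hypotheses of Lemma~\ref{lem:regularize}. The values on $S_G$ and $\I d$ in Lemma~\ref{lem:basic} are multiplicative, so regularization does not change them.
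\end{proof}

\section{Extensions of the Lov\'asz number}\label{sec:theta}

We construct two functions of a noncommutative graph and an input state. The first recovers $\vartheta$ and has exponent $1$. The second vanishes on graphs and serves to raise the exponent.

\subsection{A semidefinite convex set}

Fix a basis of $A$. Let $\Gamma$ be the transpose on the second factor of $A\otimes A$, and put $\ket a=\sum_{i,j}a_{ij}\ket i\ket j$ for $a\in\B(A)$.

\begin{definition}
The set $\cC(S)$ consists of the operators $a\ge0$ on $A$ for which some self-adjoint $X\in\B(A)\otimes S$ satisfies
\[
-a\otimes I\le X\le a\otimes I,\qquad X^\Gamma\ge\proj a.
\]
Its polar is $\cC^\sharp(S)=\{b\ge0:\tr ab\le1\text{ for all }a\in\cC(S)\}$. For a state $\rho$ on $A$, put
\[
F(S,\rho)=\inf\{-\tr\rho\log a:a\in\cC(S),\ a>0\}.
\]
\end{definition}

\begin{lemma}\label{lem:corner}\leavevmode
\begin{enumerate}
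\item The set $\cC(S)$ is compact and convex. It contains $I/|S|$, and its elements satisfy $a\le I$.
\item If $a\in\cC(S)$ and $a'\in\cC(T)$, then $a\otimes a'\in\cC(S\otimes T)$.
\item If $V$ is a contraction with $V^*SV\subseteq T$, then $V^*\cC(S)V\subseteq\cC(T)$. In particular, $\cC(S)$ does not depend on the basis.
\item If $\Phi$ is a cohomomorphism from $T$ to $S$, then $\Phi^*(\cC(S))\subseteq\cC(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a unit vector $v$, evaluating $X^\Gamma$ on $v\otimes\bar v$ and $X$ on $v\otimes v$ gives $\bra va\ket v^2\le\bra va\ket v$. So $a\le I$, and compactness follows. The map $a\mapsto\proj a$ is convex in the operator order, which gives convexity. For $a=I/|S|$ take $X=I/|S|$.

(ii) Take $X\otimes X'$. Here we use that $\pm X\le P$ and $\pm X'\le P'$ imply $\pm X\otimes X'\le P\otimes P'$.

(iii) Take $X_T=(V\otimes V)^*X(V\otimes V)$. Then $\pm X_T\le V^*aV\otimes V^*V\le V^*aV\otimes I$, and
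\[
X_T^\Gamma=(V\otimes\bar V)^*X^\Gamma(V\otimes\bar V)\ge\proj{V^*aV}.
\]

(iv) The swap operator shows that $I\in\cC(\B(E))$ for every space $E$. Hence $a\otimes I\in\cC(S\otimes\B(E))$ for $a\in\cC(S)$. Apply (iii) to the Stinespring isometry $V=\sum_iE_i\otimes\ket i$ of $\Phi$.
\end{proof}

\begin{lemma}\label{lem:polar}
If $b_0\in\cC^\sharp(S)$ and $b_0'\in\cC^\sharp(T)$ are positive definite, then $b_0\otimes b_0'\in\cC^\sharp(S\otimes T)$.
\end{lemma}
\begin{proof}
Call $b\ge0$ \emph{certified} for $S$ if there are $W_+,W_-\ge0$ and $Z\ge\proj b$ such that $\tr_2(W_++W_-)\le b$ and
\begin{equation}\label{eq:dual}
\tr ZX^\Gamma=\tr(W_+-W_-)X\qquad\text{for all }X\in\B(A)\otimes S.
\end{equation}
A certified operator lies in $\cC^\sharp(S)$. Indeed, for $a\in\cC(S)$ with witness $X$,
\[
(\tr ab)^2\le\tr ZX^\Gamma\le\tr(W_++W_-)(a\otimes I)\le\tr ab.
\]
Tensor products of certified operators are certified, by the operators $Z\otimes Z'$ and $W_+\otimes W'_\pm+W_-\otimes W'_\mp$. It therefore suffices to find a certified $b\ge b_0$.

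Consider the semidefinite program that maximizes $\tr ab_0$ over self-adjoint $a$ and self-adjoint $X\in\B(A)\otimes S$, subject to
\[
\pm X\le a\otimes I,\qquad\begin{pmatrix}1&\bra a\\ \ket a&X^\Gamma\end{pmatrix}\ge0.
\]
These constraints force $a\ge0$, so the value is at most $1$. The point $a=\delta I$, $X=\delta I/2$ is strictly feasible for small $\delta>0$. By strong duality there are $W_\pm\ge0$, an operator $z$, and $Z\ge\proj z$, such that \eqref{eq:dual} holds and
\[
b_0=z+z^*-w,\qquad w=\tr_2(W_++W_-).
\]
Let $p$ be the projection onto $\ker w$. Taking $X=p\otimes I$ in \eqref{eq:dual} gives $pz=0$. Then $pb_0p=0$, so $p=0$ and $w$ is invertible.

Conjugate $W_\pm$ and $Z$ by $g\otimes I$, where $g=z^*w^{-1}$. This preserves \eqref{eq:dual}, and it replaces $z$ by $gz$ and $w$ by $gwg^*$. Both of these equal $b=z^*w^{-1}z$, so $b$ is certified. Finally, $b-b_0=(z-w)^*w^{-1}(z-w)\ge0$.
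\end{proof}

\begin{proposition}\label{prop:F}
Put $\delta(S)=2+\log(2+\log|S|)$. For states $\rho$ and $\rho'$,
\[
F(S\otimes T,\rho\otimes\rho')\ge F(S,\rho)+F(T,\rho')-\delta(S)-\delta(T).
\]
\end{proposition}
\begin{proof}
Define $F^\sharp(S,\rho)=H(\rho)+\sup\tr\rho\log b$, with the supremum over positive definite $b\in\cC^\sharp(S)$. By Lemma~\ref{lem:polar}, $F^\sharp$ is superadditive on product states. It suffices to show that $F^\sharp\le F\le F^\sharp+\delta(S)$.

The Gibbs variational principle and the Golden--Thompson inequality give
\[
H(\rho)+\tr\rho(\log a+\log b)\le\log\tr ab\le0
\]
for positive definite $a\in\cC(S)$ and $b\in\cC^\sharp(S)$. Thus $F^\sharp\le F$.

For the other inequality, consider
\[
\Lambda(a,b)=H(\rho)+\tr\rho\log b-(\tr ab-1)\log e
\]
for $a\in\cC(S)$ and arbitrary $b>0$. If $s=\max_a\tr ab$, then $b/s\in\cC^\sharp(S)$, and $\log s\le(s-1)\log e$ gives $\min_a\Lambda(a,b)\le F^\sharp$. The function $\Lambda$ is affine in $a$ and concave in $b$. By the minimax theorem, there is a single $a\in\cC(S)$ with $\Lambda(a,b)\le F^\sharp$ for all $b>0$.

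The operator $a'=(a+I/|S|)/2$ lies in $\cC(S)$ and has spectrum in $[1/(2|S|),1]$. Round its eigenvalues up to powers of $2$. The result $\tilde a$ satisfies $a'\le\tilde a\le2a'$ and has $m\le2+\log|S|$ distinct eigenvalues. Let $\tilde\rho$ be the pinching of $\rho$ by the eigenspaces of $\tilde a$. It is a mixture of $m$ unitary conjugates of $\rho$, so $H(\tilde\rho)\le H(\rho)+\log m$.

Take $b=\tilde\rho\,\tilde a^{-1}/2$. If it is singular, use $b+\epsilon I$ and let $\epsilon\to0$. Since $a\le2\tilde a$, we have $\tr ab\le1$. Hence
\[
F^\sharp\ge H(\rho)-1-H(\tilde\rho)-\tr\rho\log\tilde a\ge-2-\log m-\tr\rho\log a'\ge F-\delta(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Fvalues}
We have $\sup_\rho F(S_G,\rho)=\log\vartheta(G)$. Also $F(\I d,\rho)\le\log d$, with equality at $\rho=I/d$.
\end{lemma}
\begin{proof}
Let $M$ be optimal in \eqref{eq:lovasz}, and write $t=\vartheta(G)$. Then $X=t^{-2}\sum_{x,y}M_{xy}\ket{xy}\bra{yx}$ has norm at most $1/t$ and shows that $I/t\in\cC(S_G)$. So $F(S_G,\rho)\le\log t$.

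Conversely, let $a\in\cC(S_G)$ have witness $X$. The matrix $M'_{xy}=\bra{xx}X^\Gamma\ket{yy}$ vanishes for $x\not\simeq y$. It dominates the matrix $(a_{xx}a_{yy})_{x,y}$ and has $M'_{xx}\le a_{xx}$. If all $a_{xx}$ are positive, then $M'_{xy}/(a_{xx}a_{yy})$ is feasible in \eqref{eq:lovasz}. In every case $\min_xa_{xx}\le1/t$. By the minimax theorem, some diagonal state $\rho$ has $\tr\rho a\le1/t$ for all $a\in\cC(S_G)$. Jensen's inequality gives $F(S_G,\rho)\ge\log t$.

For $\I d$, the upper bound follows from $I/d\in\cC(\I d)$. A witness for $a\in\cC(\I d)$ has the form $y\otimes I$ with $y\le a$. Thus $\proj a\le a\otimes I$, and evaluation on $\ket I$ gives $\tr a\le1$. Jensen's inequality gives $F(\I d,I/d)\ge\log d$.
\end{proof}

\subsection{Raising the exponent}

For a state $\rho$ on $A$ with purification on $A\otimes R$, define
\[
E(S,\rho)=\inf_M\tfrac12I(R:B\,|\,C).
\]
The infimum runs over channels $M$ from $A$ to $B\otimes C$ such that $\tr_C\circ M$ is compatible with $S$. This is the squashed entanglement of \cite{cw,tgw}, minimized over compatible channels. We have $0\le E(S,\rho)\le H(\rho)$.

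\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item If $\Phi$ is a cohomomorphism from $T$ to $S$, then $E(T,\rho)\le E(S,\Phi(\rho))$.
\item $E(S\otimes T,\rho)\le E(S,\rho_A)+E(T,\rho_{A'})$, with equality for product states.
\item If $\rho$ has diagonal blocks $p_k\rho_k$, with $\rho_k$ states, then $E(\bigoplus_kS_k,\rho)\le\sum_kp_kE(S_k,\rho_k)$.
\item $E(S,\rho)=0$ if $S$ contains all diagonal matrices, and $E(\I d,\rho)=H(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use $M\circ\Phi$. Applying $\Phi$ to a purification of $\rho$ gives an extension of $\Phi(\rho)$. This extension arises from a purification by a channel on the reference, which cannot increase $I(R:B|C)$.

(ii) If $D$ is the Stinespring environment of $M$, then $I(R:B|C)=H(B|C)+H(B|D)$. For a product of channels, both terms are subadditive by strong subadditivity. For the converse, let $M$ be feasible for $S\otimes T$, and feed it a product of purifications. The chain rule gives
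\[
I(RR':B|C)=I(R:B|C)+I(R':B|CR).
\]
The first term belongs to the channel with the second input fixed. The second belongs to the channel with the state on $AR$ fixed and $R$ adjoined to $C$. By Lemma~\ref{lem:compatible}(iii), these channels are feasible for $S$ and $T$.

(iii) Measure the block $k$, give $k$ to both $B$ and $C$, and apply a channel that is feasible for $S_k$.

(iv) In the first case, measure in the standard basis and give the outcome to both $B$ and $C$. For $\I d$, Lemma~\ref{lem:compatible}(iv) gives $I(R:B)=2H(\rho)$. Weak monotonicity then forces $I(R:C)=0$, so $I(R:B|C)=I(R:BC)=2H(\rho)$.
\end{proof}

\begin{theorem}\label{thm:theta}
For $\alpha\ge1$, define
\[
\log\vartheta_\alpha(S)=\sup_\rho\big[F(S,\rho)+(\alpha-1)E(S,\rho)\big].
\]
Then $\hat\vartheta_\alpha(S)=\lim_n\vartheta_\alpha(S^{\otimes n})^{1/n}$ is a spectral point with exponent $\alpha$. It satisfies $\hat\vartheta_\alpha\le\vartheta_\alpha$, and $\hat\vartheta_\alpha(S_G)=\vartheta(G)$ for every graph $G$.
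\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corner}(i), $0\le F(S,\rho)\le\log|S|$. Lemmas~\ref{lem:Fvalues} and~\ref{lem:E}(iv) give $\vartheta_\alpha(S_G)=\vartheta(G)$ and $\vartheta_\alpha(\I d)=d^\alpha$. It remains to check the other hypotheses of Lemma~\ref{lem:regularize}.

Let $\Phi$ be a cohomomorphism from $T$ to $S$. The operator Jensen inequality gives $\log\Phi^*(a)\ge\Phi^*(\log a)$. Hence $F(T,\rho)\le F(S,\Phi(\rho))$ by Lemma~\ref{lem:corner}(iv). With Lemma~\ref{lem:E}(i), this proves monotonicity.

Lemma~\ref{lem:corner}(ii) gives $F(S\otimes T,\rho)\le F(S,\rho_A)+F(T,\rho_{A'})$. By Lemma~\ref{lem:E}(ii), $\vartheta_\alpha$ is therefore submultiplicative, and so $\hat\vartheta_\alpha\le\vartheta_\alpha$. Restricting to product states and using Proposition~\ref{prop:F}, we get
\[
\log\vartheta_\alpha(S\otimes T)\ge\log\vartheta_\alpha(S)+\log\vartheta_\alpha(T)-\delta(S)-\delta(T).
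\]
This proves \eqref{eq:almost}.

If $a_k\in\cC(S_k)$ for $k=1,\dots,m$, then $\frac1m\bigoplus_ka_k\in\cC(\bigoplus_kS_k)$, by Lemma~\ref{lem:corner}(iii) and convexity. Thus $F(\bigoplus_kS_k,\rho)\le\log m+\sum_kp_kF(S_k,\rho_k)$. Together with Lemma~\ref{lem:E}(iii), this gives \eqref{eq:sums}.
\end{proof}

\section{Two complementary measurements}\label{sec:example}

Let $\M d\subseteq\B(\C^d)$ be spanned by the operators that are diagonal in the standard basis and those that are diagonal in the Fourier basis. It is the confusability graph of the channel that measures in one of these bases, chosen at random, and reports both the basis and the outcome.

\begin{proposition}\label{prop:example}\leavevmode
\begin{enumerate}
\item $\hat\xi_\alpha(\M d)=d^{\alpha/2}$ for $\alpha\in[1,2]$, and $\tilde\vartheta(\M d)\ge d$.
\item If $d=q^2$, then $\Theta(\M d)=\hat\xi_1(\M d)=q$.
\item If $d\ge3$ is odd, then $\hat\vartheta_\alpha(\M d)\le(d+\sqrt d)/2$ for all $\alpha\ge1$. In particular, $\hat\vartheta_2$ and $\tilde\vartheta$ are different extensions of $\vartheta$ with the same exponent.
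\end{enumerate}
\end{proposition}
\begin{proof}
(i) Represent $\M d^{\otimes n}$ by the measurements in the standard and the Fourier product bases, with outcomes $Y_1$ and $Y_2$. The uncertainty relation with quantum memory \cite{bccrr} states that $H(Y_1|R_1)+H(Y_2|R_2)\ge n\log d$ for every test. Both terms are nonnegative and $\beta_1\ge\beta_2$. Bounding ranks by entropies gives $b(N)\ge d^{n\beta_2}$, so the value is at most $d^{n\alpha/2}$.

For the lower bound, let $U$ and $V$ be the cyclic shift and the clock operator. Their powers span $\M d$, and $U^kV^k$ is trace-orthogonal to this space for $k\not\equiv0\pmod d$. Let $\phi$ be maximally entangled on $AR_1$ and put $\phi_k=(U^kV^k\otimes I)\phi$. Under any compatible map, these $d$ states have outputs with mutually orthogonal ranges. For a representation $N$, some $N_1(\proj{\phi_k})$ therefore has rank at most $\dim B_1$. This test, with $R_2$ trivial, gives $b(N)\le a(N)/d^{\beta_1}$. Hence $\hat\xi_\alpha\ge\xi_\alpha\ge d^{\alpha/2}$ on $\M d$, by Proposition~\ref{prop:super}. The same states form an entanglement-assisted zero-error code of size $d$, so $\tilde\vartheta(\M d)\ge d$ by \cite{dsw}.

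(ii) For $0\le k<q$, the vector $\sum_{j=0}^{q-1}e^{2\pi ijk/q}\ket{k+qj}$ is supported on the residue class of $k$ modulo $q$ in both bases. These vectors give $\K q\le\M d$. The upper bound is \eqref{eq:converse}.

(iii) Let $P$ and $P'$ be the projections onto the spans of the vectors $v\otimes v$, where $v$ runs over the standard and the Fourier basis, respectively. For odd $d$, the matrix of inner products between these two families is $d^{-1/2}$ times a unitary. So $\|P+P'\|=1+d^{-1/2}$. Both $P^\Gamma$ and $P'^\Gamma$ are projections that fix $\ket I$, so $(P+P')^\Gamma\ge\frac2d\proj I$. With $t=2/(d+\sqrt d)$, the operator $X=t(P+P')/(1+d^{-1/2})$ shows that $tI\in\cC(\M d)$. Since $E(\M d,\rho)=0$, we get $\hat\vartheta_\alpha(\M d)\le1/t<d$.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item For the Haemers bound one would replace completely positive maps by pairings that are not Hermitian. Section~\ref{sec:rank} uses positivity to ensure that the range of a sum contains the range of each term, for instance in \eqref{eq:filter}. Without it, entangled inputs can cause cancellations, and we do not know a substitute.
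\item Section~\ref{sec:theta} raises the exponent by evaluating $F$ and $E$ at the same input state. The operators $g,h$ of Lemma~\ref{lem:scaling} change the input marginal of a test. This is why our method does not reach exponents above $2$ for the projective rank.
\item We do not know whether $\xi_\alpha$ and $\vartheta_\alpha$ are multiplicative in general before regularization. The estimate \eqref{eq:rate} controls the block length. It does not bound the auxiliary dimensions in Definition~\ref{def:rep} or in $E$, so we make no claim that the points are computable in general.
\item By Proposition~\ref{prop:example}(iii), restriction to the semiring generated by graphs and noiseless quantum channels, whose spectrum is studied in \cite{vrana}, is not injective on spectral points. It would be interesting to describe its fibres.
\end{enumerate}

\end{document}
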